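\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\sos}{\operatorname{sos}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Disc}[2]{\ensuremath{\mathtt{Disc}_{#1}[#2]}}

\begin{document}

\title[The Cauchy--Schwarz Barrier]{The Cauchy--Schwarz Barrier for Quasirandom Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proving that a $k$-uniform hypergraph is strongly quasirandom by repeated use of the Cauchy--Schwarz inequality loses a factor of $2^k$ in the exponent. This loss is responsible for the logarithmic barrier on the number of players in lower bounds for multiparty communication. We show that no low degree sum-of-squares proof avoids it, for any hypergraph. More generally, for each of Towsner's notions of quasirandomness $\I$, the best discrepancy bound with a bounded degree proof on a domain of size $M$ is $M^{-\Theta(1/2^s)}$, where $s$ is the size of the smallest set contained in no member of $\I$.

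The obstruction extends to communication lower bounds which do not use discrepancy. For every function of $b$ bits, and $k\geq\log b$ players, sum-of-squares proofs of size quasipolynomial in the truth table cannot exclude a deterministic simultaneous protocol with messages of $O(k^2)$ bits. We also show that the threshold for certifying strong quasirandomness of a random $3$-uniform hypergraph is $p=n^{-1/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=V_1\times\cdots\times V_k$ be a product of finite sets and let $\I$ be a collection of subsets of $[k]$, none containing another. The \emph{discrepancy} of $f:V\rightarrow\mathbb{R}$ with respect to $\I$ is the maximum $\disc(f)$ of the polynomial
\[P_f(u)=\E_{x\in V}\,f(x)\prod_{I\in\I}u_{I,x_I}\]
over all choices of signs $u_{I,y}\in\{\pm1\}$. A sequence of $k$-uniform hypergraphs $G_n$ is \Disc{p}{\I} when $\disc(\chi_{G_n}-p)\rightarrow0$. Extending the theorem of Chung, Graham, and Wilson \cite{CGW}, Towsner \cite{Towsner} proved that each of these properties can be verified by counting copies of a single hypergraph $M_k[\I]$. A finitary treatment, including the formulation with signs, is given by Aigner-Horev, Conlon, H\`an, Person, and Schacht \cite{ACHPS}.

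The value of such a theorem is that it supplies a \emph{certificate}: a single count controls exponentially many choices of $u$. We are interested in how good a certificate can be.

The question is most important for the strongest notion, $\I=\binom{[k]}{k-1}$. Here $\log(1/\disc(f))$ is essentially a lower bound for the communication that $k$ players need in order to compute $f:V\rightarrow\{\pm1\}$ when player $i$ sees every coordinate except $x_i$. Let $b=\log|V|$ be the length of the input. A random function on parts of equal size $n$ has discrepancy $O(\sqrt{k/n})$, which gives a bound of about $b/2k$. The Cauchy--Schwarz argument of Babai, Nisan, and Szegedy \cite{BNS}, which Chung and Tetali \cite{Chung,CT} and Raz \cite{Raz} recast as a count of octahedra, gives bounds of order at most $b/2^k$. These are trivial once $k\geq\log b$. Good bounds for explicit functions and polylogarithmically many players would imply lower bounds for $\mathsf{ACC}$ circuits \cite{HG,BT}, and so it is natural to look for a better certificate: a different hypergraph to count, a higher moment, or an eigenvalue of some larger matrix.

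The sum-of-squares proof system is the standard common framework for arguments of this kind (see \cite{BS}). Let $\sos_d(f)$ be the least $\lambda$ such that $\lambda-P_f$ agrees, on all choices of signs, with a sum of squares of polynomials of degree at most $d/2$. The coefficients may depend on $f$ in any way, so facts about $f$ itself, such as character sum estimates, are available at no cost.

We assume throughout that $\bigcup\I=[k]$ and $[k]\notin\I$. We write $r=|\I|$ and $M=|V|\geq2$, and let $s$ be the least size of a subset of $[k]$ which is contained in no member of $\I$. For the strongest notion, $r=s=k$.

Our main result determines the strength of these certificates for every $\I$, up to a factor of $4$ in the exponent.

\begin{theorem}\label{thm:main}
Let $d\geq r$ be even.
\begin{enumerate}
\item For every $V$ and every $f:V\rightarrow\mathbb{R}$,
\[\sos_d(f)\geq\frac{M^{-1/2^{s-1}}}{64\,(2d\log M)^k}\,\E|f|.\]
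\item If $d\geq r2^s$ then there are arbitrarily large $V$ and functions $f:V\rightarrow\{\pm1\}$ with
\[\sos_d(f)\leq 2M^{-1/2^{s+1}}.\]
\end{enumerate}
\end{theorem}

For the strongest notion, (1) says that a degree $d$ proof of the inequality $\disc(f)\leq2^{-c}\,\E|f|$ can exist only when
\[c\leq\frac{2b}{2^k}+k\log(2db)+6.\]
Thus, when $\log b\leq k\leq b^{o(1)}$, a communication bound of $b^\epsilon$ requires degree $2^{b^{\epsilon-o(1)}}$. Since $f$ is an arbitrary real function, this covers discrepancy under any input distribution, and hence also the generalized discrepancy method (see \cite{LS}).

One might try to avoid discrepancy and reason about protocols directly. In a \emph{simultaneous protocol} with $m$-bit messages, player $i$ sends a message $h_i(x_{[k]\setminus\{i\}})\in\F_2^m$ to a referee who sees none of the input and must announce $f(x)$. This is a very weak model, and we weaken it further by fixing the referee in advance and showing it only the sum of the messages.

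\begin{theorem}\label{thm:protocol}
There is an absolute constant $C$ with the following property. Given $k\geq3$, $V$, and an even $d\geq k$, there are
\[m\leq C\,d^{19/k}\left(\frac{\log M}{2^k}+k^2\right)\]
and $R:\F_2^m\rightarrow\{0,1\}$ such that, for every $f:V\rightarrow\{0,1\}$, the equations
\begin{equation}\label{eq:protocol}
R\Big(\sum_{i\in[k]}h_i(x_{[k]\setminus\{i\}})\Big)=f(x)\qquad(x\in V)
\end{equation}
in the unknown messages have no sum-of-squares refutation of degree $d$.
\end{theorem}

So excluding messages of $m$ bits takes degree $m^{\Omega(k)}$ as soon as $m$ exceeds a large multiple of $(b/2^k+k^2)^2$. For a fixed referee this is optimal up to the constant in the exponent. The theorem also gives lower bounds on the size of proofs (Corollary \ref{thm:size}).

Finally we turn to sparse hypergraphs. Let $G$ be the random $k$-uniform hypergraph with $n$ vertices and edge probability $p=p(n)$, and let each $V_i$ be its vertex set. Put $f_G(x)=\chi_G(x)/p-1$ when the coordinates of $x$ are distinct, and $f_G(x)=0$ otherwise. Bernstein's inequality and a union bound give $\disc(f_G)\rightarrow0$ in probability whenever $pn^{k-|I|}\rightarrow\infty$ for all $I\in\I$. Certifying this can require much higher density.

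\begin{theorem}\label{thm:sparse}
Fix $k$, $\I$, and $\epsilon>0$. There is a $c>0$ such that the following hold with probability tending to $1$.
\begin{enumerate}
\item If $np^{2^{s-2}}/\log n\rightarrow\infty$ then $\sos_{r2^s}(f_G)=o(1)$.
\item If $pn^k\rightarrow\infty$ and $p\leq n^{-k/2^{s-1}-\epsilon}$ then $\sos_d(f_G)\geq k^{-k}-o(1)$ for all even $d$ with $r\leq d\leq n^c$.
\item If $\I=\binom{[3]}{2}$ then the conclusion of (2) holds for $n^{-1}\leq p\leq n^{-1/2-\epsilon}$.
\end{enumerate}
\end{theorem}

In particular, a random $3$-uniform hypergraph becomes strongly quasirandom at density about $n^{-1}$, but certifiably so only at density about $n^{-1/2}$.

All our lower bounds use the method of Grigoriev \cite{Grigoriev} and Schoenebeck \cite{Schoenebeck} for expanding systems of linear equations, extended to linear codes by Tulsiani \cite{Tulsiani}. When $\I$ consists of singletons, Theorem \ref{thm:sparse}(2) is essentially their theorem, and matching algorithms are known \cite{AOW}. The systems attached to other $\I$ are very far from expanding, since every octahedron gives a dependency, and our work consists in finding expanding systems within them. For Theorem \ref{thm:main} we pass to a sparse set of inputs. For Theorem \ref{thm:protocol} no input may be discarded, and we instead design a referee for which each answer can be forced in many nearly independent ways.

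The closest earlier result that we know is due to Austrin and Risse \cite{AR}, who embed expanding linear systems in circuits to show that low degree sums of squares cannot prove circuit lower bounds for any function. Dvo\v{r}\'ak, Loff, and Sherif \cite{DLS} study semidefinite relaxations of two-party protocols. Neither result concerns the dependence on the number of players. Theorem \ref{thm:main}(2) is the classical argument of \cite{BNS,CT,Raz} with the sizes of the parts tuned. The exponent $1/2$ in Theorem \ref{thm:sparse}(3), and the use of Euler's formula to reach it, are familiar from work on spheres and cycles in $2$-complexes \cite{SEB,BHK,DGK}.

After fixing notation in Section \ref{sec:notation}, we describe in Section \ref{sec:pseudo} how linear systems give lower bounds. Section \ref{sec:counting} counts the configurations which obstruct expansion. Theorems \ref{thm:main}, \ref{thm:protocol}, and \ref{thm:sparse} are proven in Sections \ref{sec:discrepancy}, \ref{sec:protocols}, and \ref{sec:sparse} respectively.

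\section{Notation}\label{sec:notation}

We write $[k]=\{1,\ldots,k\}$. Logarithms are to base $2$, and an expectation over a finite set is uniform. Our assumptions on $\I$ imply that $r\geq2$ and $2\leq s\leq k$.

\begin{definition}
A \emph{cell} is an element $x\in V$; its \emph{vertices} are its coordinates, and $x_I$ is its restriction to $I\subseteq[k]$. A \emph{face} is a pair $(I,y)$ with $I\in\I$ and $y\in\prod_{i\in I}V_i$. The faces of the cell $x$ are the $r$ pairs $(I,x_I)$, and we write $u^x=\prod_{I\in\I}u_{I,x_I}$.
\end{definition}

Since $\bigcup\I=[k]$, distinct cells give distinct monomials $u^x$.

Discrepancy is often defined using characteristic functions in place of signs. A sign is the difference between a characteristic function and its complement, so a two-sided bound of that kind gives a bound on $P_f$ which is larger by a factor of $2^r$ and has a proof of the same degree. Our lower bounds therefore apply to that version with the loss of this factor.

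\section{Pseudo-Expectations}\label{sec:pseudo}

Let $K$ be a finite field of characteristic $2$ and let $A$ be a finite dimensional vector space over $K$. We attach a variable $h_v\in A$ to each face $v$. Signs are the case $A=K=\F_2$, with $u_v=(-1)^{h_v}$.

\begin{definition}
A real function of $h=(h_v)$ has \emph{degree at most $d$} if it is a linear combination of functions which each depend on at most $d$ of the variables $h_v$. For even $d$, a \emph{pseudo-expectation of degree $d$} is a linear functional $\pE$ on these functions such that $\pE1=1$ and $\pE g^2\geq0$ whenever $g$ has degree at most $d/2$.
\end{definition}

A polynomial of degree $d$ in the bits of the $h_v$ has degree at most $d$ in this sense, so our lower bounds also hold for the usual notion of degree. By semidefinite duality, for even $d\geq r$,
\[\sos_d(f)=\max\{\pE P_f\mid\pE\text{ is a pseudo-expectation of degree }d\}.\]
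(There is no duality gap, because the uniform distribution is strictly feasible.) Since $(g,g')\mapsto\pE gg'$ is positive semidefinite, we have $(\pE gg')^2\leq\pE g^2\cdot\pE g'^2$ for $g,g'$ of degree at most $d/2$.

For a $K$-linear form $c$ in the variables $h_v$, let $|c|$ be the number of variables on which it depends, and let $\psi_c(h)=(-1)^{\Tr c(h)}$, where $\Tr$ is the trace to $\F_2$. The characters $\psi_c$ with $|c|\leq d$ are a basis for the functions of degree at most $d$.

\begin{definition}
A \emph{linear system} on $E\subseteq V$ assigns to each $x\in E$ a space $W_x$ of linear forms in the variables at the faces of $x$, and a linear map $\beta_x:W_x\rightarrow K$. The \emph{equations at $x$} are $c(h)=\beta_x(c)$ for $c\in W_x$.

A \emph{combination} is a family $(c_x)_{x\in E}$ with $c_x\in W_x$. Its \emph{support} is $\{x\mid c_x\neq0\}$, its \emph{size} is the size of its support, its \emph{sum} is $\sum_xc_x$, and its \emph{value} is $\sum_x\beta_x(c_x)$. The system is \emph{$(L,\gamma)$-expanding} if the sum $c$ of any combination of size $e\leq L$ satisfies $|c|\geq\gamma e$.
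\end{definition}

The next lemma is the method of \cite{Grigoriev,Schoenebeck,Tulsiani}. We include the proof since we need to know the values of $\pE$.

\begin{lemma}\label{thm:linear}
Suppose a linear system on $E$ is $(L,\gamma)$-expanding, where $0<\gamma\leq1$, and let $d$ be even with $r\leq d\leq\gamma L/2$. For $|c|\leq d$, set $\pE\psi_c=(-1)^{\Tr\beta}$ if $c$ is the sum of a combination of size at most $L/2$ and value $\beta$, and set $\pE\psi_c=0$ if there is no such combination. Then $\pE$ is a pseudo-expectation of degree $d$.

Moreover, if $x\in E$, and $Q$ is a function of the variables at the faces of $x$ which vanishes when the equations at $x$ hold, then $\pE(Qg)=0$ for every $g$ of degree at most $d-r$.
\end{lemma}
\begin{proof}
Call $c$ \emph{derivable} if $|c|\leq d$ and $c$ is the sum of a combination of size at most $L/2$. This combination is unique: the difference of two of them has size at most $L$ and sum $0$, so has size $0$. Therefore $\pE$ is well defined, and $\pE1=1$.

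Suppose $c,c'$ are derivable and $|c+c'|\leq d$. Adding the two combinations gives one of size at most $L$, which by expansion has size at most $d/\gamma\leq L/2$. Hence
\begin{equation}\label{eq:mult}
c+c'\text{ is derivable and }\pE\psi_{c+c'}=\pE\psi_c\cdot\pE\psi_{c'}.
\end{equation}
It follows that ``$c+c'$ is derivable'' is an equivalence relation on the forms with $|c|\leq d/2$. Choose a representative $c_S$ of each class $S$. For $g=\sum_{|c|\leq d/2}a_c\psi_c$, \eqref{eq:mult} gives
\[\pE g^2=\sum_S\Big(\sum_{c\in S}a_c\,\pE\psi_{c+c_S}\Big)^2\geq0.\]

For the last statement, note that each $c\in W_x$ is derivable. If $c'$ depends on at most $d-r$ variables besides those at the faces of $x$, then by \eqref{eq:mult} the forms $c'$ and $c+c'$ are either both derivable or both not, and in either case $\pE\psi_{c+c'}=(-1)^{\Tr\beta_x(c)}\pE\psi_{c'}$. The function $\pi=\E_{c\in W_x}(-1)^{\Tr\beta_x(c)}\psi_c$ is the characteristic function of the solutions to the equations at $x$, and we have just shown that $\pE(\pi\psi_{c'})=\pE\psi_{c'}$. Since $Qg$ is a linear combination of such $\psi_{c'}$, we get $\pE(Qg)=\pE(\pi Qg)=0$.
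\end{proof}

\section{Counting Closed Sets}\label{sec:counting}

A combination can violate expansion only if nearly all faces in its support are shared. Such sets of cells have very few vertices, and this is the source of the factor $2^s$.

\begin{definition}
A face is \emph{free} in $F\subseteq V$ if it is a face of exactly one cell of $F$. We say $F$ is \emph{$\gamma$-closed} if it has fewer than $\gamma|F|$ free faces.
\end{definition}

When $\gamma\leq1$, a $\gamma$-closed set has at least two cells.

\begin{lemma}\label{thm:cube}
Let $F\subseteq V$ be non-empty. Suppose that for each $x\in F$ and each $T\subseteq[k]$ with $|T|\leq t$, there is an $x'\in F\setminus\{x\}$ with $x'_T=x_T$. Then $|F|\geq2^{t+1}$.
\end{lemma}
\begin{proof}
Taking $T=\emptyset$ shows that $F$ contains two cells, which settles the case $t=0$. For $t>0$, choose a coordinate $i$ in which these cells have different values $a,a'$. The disjoint sets $\{x\in F\mid x_i=a\}$ and $\{x\in F\mid x_i=a'\}$ both satisfy the hypothesis for $t-1$, so the claim follows by induction.
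\end{proof}

\begin{lemma}\label{thm:count}
The number of $\gamma$-closed sets of size $e$ is at most
\[\big(M^{2^{1-s}+\gamma}\,e^k\big)^e.\]
\end{lemma}
\begin{proof}
Let $F$ be such a set and let $F_j\subseteq V_j$ be its projection to coordinate $j$. Suppose $a\in F_j$ is not the $j$-th coordinate of any free face. If $x\in F$, $x_j=a$, and $|T|\leq s-2$, then $T\cup\{j\}$ lies in some $I\in\I$, and $(I,x_I)$ is not free. So Lemma \ref{thm:cube} applies to $\{x\in F\mid x_j=a\}$ with $t=s-2$, and $a$ belongs to at least $2^{s-1}$ cells of $F$.

Each free face accounts for at most one further element of $F_j$. Hence $|F_j|\leq\rho e$, where $\rho=2^{1-s}+\gamma$. There are at most $|V_j|^{\rho e}$ non-empty subsets of $V_j$ of size at most $\rho e$, so at most $M^{\rho e}$ choices of $(F_1,\ldots,F_k)$. Given these, $F$ is a set of $e$ cells in $\prod_jF_j$, which has size at most $e^k$.
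\end{proof}

\section{Discrepancy}\label{sec:discrepancy}

\subsection{The Lower Bound}

Fix an even $d\geq r$ and set
\begin{equation}\label{eq:parameters}
\gamma=\frac1{\log M},\qquad L=2d\log M,\qquad B=2M^{2^{1-s}}L^k.
\end{equation}
In this subsection, a \emph{bad set} is a $\gamma$-closed set of size at most $L$. By Lemma \ref{thm:count} there are at most $B^e$ bad sets of size $e$. For $E\subseteq V$, let $D(E)$ be the set of $x\notin E$ which belong to a bad subset of $E\cup\{x\}$.

\begin{lemma}\label{thm:signs}
Suppose $E$ has no bad subset. For any $\sigma:E\rightarrow\{\pm1\}$ there is a pseudo-expectation of degree $d$ with $\pE u^x=\sigma(x)$ for $x\in E$, with $|\pE u^x|\leq1$ for $x\in D(E)$, and with $\pE u^x=0$ for all other cells.
\end{lemma}
\begin{proof}
The equations $u^x=\sigma(x)$ for $x\in E$ form a linear system over $\F_2$. The sum of a combination depends on every face which is free in its support, so the system is $(L,\gamma)$-expanding. Take $\pE$ from Lemma \ref{thm:linear}. If $x\notin E$ and $\pE u^x\neq0$ then $u^x=\prod_{y\in F}u^y$ for some $F\subseteq E$ with $|F|\leq L/2$. Then $F\cup\{x\}$ has no free faces, so $x\in D(E)$.
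\end{proof}

If $E$ contains each cell independently with probability $p$ then
\begin{equation}\label{eq:moment}
\mathbb{P}(E\text{ has a bad subset})\leq\sum_{e\geq2}(Bp)^e,\qquad
\E|D(E)|\leq\frac1p\sum_{e\geq2}e(Bp)^e.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $p=1/(8B)$. We must show that $\sos_d(f)\geq\frac p4\E|f|$.

First suppose $p^2M<1$. Changing the sign of all the variables belonging to one $I\in\I$ negates $P_f$, so $\disc(f)=\max|P_f|$. The monomials $u^x$ are orthonormal, so
\[\sos_d(f)\geq\disc(f)\geq(\E_uP_f^2)^{1/2}=M^{-1/2}(\E f^2)^{1/2}\geq p\,\E|f|.\]

Now suppose $p^2M\geq1$, and choose $E$ randomly as above. By \eqref{eq:moment}, $E$ has a bad subset with probability less than $1/7$, and $\E|D(E)|\leq1/(20p)\leq pM/20$. So $|D(E)|>pM/4$ with probability at most $1/5$. By Chebyshev's inequality, $|E|<pM/2$ with probability at most $4/(pM)\leq4p\leq1/4$. Therefore there is an $E$ with no bad subset and with $|E|-|D(E)|\geq pM/4$.

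Applying Lemma \ref{thm:signs} with $\sigma$ the sign of $f$ (chosen arbitrarily where $f=0$),
\[\sos_d(f)\geq\frac1M\Big(\sum_{x\in E}|f(x)|-\sum_{x\in D(E)}|f(x)|\Big).\]
The same inequality holds after moving $E$, and with it $D(E)$, by any permutations of the sets $V_1,\ldots,V_k$. Averaging over all these permutations turns the right side into $\frac{|E|-|D(E)|}{M}\,\E|f|\geq\frac p4\E|f|$.
\end{proof}

\subsection{The Upper Bound}\label{sec:upper}

Renumber the coordinates so that $[s]$ is contained in no member of $\I$, and assign each $I\in\I$ to some $i\in[s]\setminus I$. Let $U_i(x)$ be the product of $u_{I,x_I}$ over the $I$ assigned to $i$. Then $u^x=\prod_{i\leq s}U_i(x)$, and $U_i(x)$ does not depend on $x_i$.

Let $0\leq j\leq s$. Suppose we have chosen two vertices $x_i^0,x_i^1\in V_i$ for each $i\leq j$ and one vertex $x_i\in V_i$ for each $i>j$. Each $\omega\in\{0,1\}^j$ selects a cell $x^\omega=(x_1^{\omega_1},\ldots,x_j^{\omega_j},x_{j+1},\ldots,x_k)$, and we define
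\[T_j=\prod_{\omega\in\{0,1\}^j}\Big(f(x^\omega)\prod_{j<i\leq s}U_i(x^\omega)\Big).\]
The average of $T_0$ is $P_f$, while $T_s$ does not involve $u$.

\begin{lemma}\label{thm:cs}
Let $\pE$ have degree at least $r2^s$ and let $1\leq j\leq s$. For any choice of the vertices outside coordinate $j$,
\[\big(\pE\,\E_{x_j}T_{j-1}\big)^2\leq\pE\,\E_{x_j^0,x_j^1}T_j.\]
\end{lemma}
\begin{proof}
Write $T_{j-1}=\Phi\cdot\Psi(x_j)$, where $\Phi=\prod_\omega U_j(x^\omega)$ does not depend on $x_j$. Both factors have degree at most $r2^{j-1}$, and $\Phi^2=1$. So the left side is at most $\pE(\E_{x_j}\Psi(x_j))^2$. This equals the right side because $T_j=\Psi(x_j^0)\Psi(x_j^1)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $q>1$ be real, and suppose $|V_j|\geq q^{2^j}$ for each $j\leq s$. Then there is an $f:V\rightarrow\{\pm1\}$ with $\sos_d(f)\leq2/q$ for all even $d\geq r2^s$.
\end{theorem}
\begin{proof}
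Let $S_j$ be the average of $T_j$ over all choices of vertices with $x_i^0\neq x_i^1$ for each $i\leq j$. For a uniformly random $f$ the number $S_s$ has mean $0$, so we may fix $f$ with $S_s\leq0$.

When $x_j^0=x_j^1$ we have $T_j=1$. So for any $\pE$ of degree $d$, Lemma \ref{thm:cs} and convexity give
\[(\pE S_{j-1})^2\leq\frac1{|V_j|}+\Big(1-\frac1{|V_j|}\Big)\pE S_j.\]
If $\pE S_j\leq2q^{-2^j}$ then the right side is at most $3q^{-2^j}$, and therefore $\pE S_{j-1}\leq2q^{-2^{j-1}}$. By downward induction from $j=s$, $\pE P_f=\pE S_0\leq2/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $q\geq2$ be an integer, let $|V_j|=q^{2^j}$ for $j\leq s$, and let any remaining $V_j$ be singletons. Then $M\leq q^{2^{s+1}}$, and Theorem \ref{thm:upper} applies.
\end{proof}

The function can be made explicit using finite field multiplication, as in \cite{FG}. Let $q$ be a power of $2$, let $V_1\subseteq\cdots\subseteq V_s$ be fields of the sizes above, and let $f(x)=(-1)^{\Tr(x_1\cdots x_s)}$. Then $T_s=(-1)^{\Tr\prod_j(x_j^0+x_j^1)}$, so $S_s=-1/(|V_s|-1)<0$.

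\section{Protocols}\label{sec:protocols}

In this section $k\geq3$ and $\I=\binom{[k]}{k-1}$. A face is what one player sees, and the variable at that face is the message this player sends. The cells having a given face form an axis-parallel line in $V$, so we refer to faces as \emph{lines}. Each cell $x$ is on $k$ lines, any two of which meet only in $x$. We write $z_x$ for the sum of the variables on these lines.

Let $Q_x$ be $1$ when $R(z_x)\neq f(x)$ and $0$ otherwise. A \emph{sum-of-squares refutation} of \eqref{eq:protocol} is an identity of functions
\begin{equation}\label{eq:refutation}
-1=\sum_ig_i^2+\sum_{x\in V}g_xQ_x.
\end{equation}
It has degree $d$ if each $g_i$ has degree at most $d/2$ and each $g_x$ has degree at most $d-k$. A proof that no referee at all works specializes to such an identity when the table of $R$ is substituted for the unknown referee.

\subsection{The Referee}

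Set
\[t=\big\lceil(2^{k+1}d)^{6/k}\big\rceil,\qquad L=t^{k/2},\qquad\gamma=\frac1{2^kt},\qquad B=M^{3/2^k}L^k.\]
Since $k/2-1\geq k/6$, we have $\gamma L/2\geq d$. Let $q$ be the least power of $2$ with $q\geq L(8B)^{16t}$, and let $K=\F_q$.

Let $U$ be the space of polynomials over $K$ in one variable of degree less than $2t$. The message space $A$ consists of the polynomials $z(X,Y)$ of degree less than $2t$ in each variable. Since $t=O(d^{6/k})$, the length of a message is
\[m=4t^2\log q=O\Big(t^3\Big(\frac{\log M}{2^k}+k^2\log t\Big)\Big)=O\Big(d^{19/k}\Big(\frac{\log M}{2^k}+k^2\Big)\Big).\]

\begin{definition}
For $z\in A$, let $R(z)=0$ if there is an $\alpha\in K$ such that $z(\alpha,Y)$ is the zero polynomial, and let $R(z)=1$ otherwise.
\end{definition}

If $z(X,\alpha')=1$ for some $\alpha'$ then $z(\alpha,\alpha')\neq0$ for all $\alpha$, so $R(z)=1$. Thus each answer can be forced by linear equations in $q$ different ways. We use a coloring to decide which way is used at each cell.

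\begin{lemma}\label{thm:coloring}
There is a coloring $x\mapsto\alpha_x$ of $V$ by elements of $K$ such that, in every $\gamma$-closed set $F$ of size at most $L$, fewer than $|F|/(8t)$ cells share their color with another cell of $F$.
\end{lemma}
\begin{proof}
Color uniformly at random, and reveal the colors in a set $F$ of size $e\leq L$ one at a time. If at least $e/(8t)$ cells share their color with another, then at least $e/(16t)$ cells receive a color which has already appeared. This has probability at most $2^e(L/q)^{e/(16t)}\leq(4B)^{-e}$. By Lemma \ref{thm:count} there are at most $B^e$ sets to consider for each $e$, and $\sum_{e\geq1}4^{-e}<1$.
\end{proof}

Fix such a coloring. Given $f:V\rightarrow\{0,1\}$, we impose the equations
\begin{equation}\label{eq:system}
z_x(\alpha_x,Y)=0\quad\text{if }f(x)=0,\qquad\qquad z_x(X,\alpha_x)=1\quad\text{if }f(x)=1.
\end{equation}
These form a linear system on all of $V$. The space $W_x$ consists of the forms $\phi(z_x)$, where $\phi(z)=w(z(\alpha_x,\cdot))$ in the first case, $\phi(z)=w(z(\cdot,\alpha_x))$ in the second, and $w$ ranges over the linear functionals on $U$.

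\subsection{Expansion}

\begin{lemma}\label{thm:expansion}
For every $f$, the system \eqref{eq:system} is $(L,\gamma)$-expanding.
\end{lemma}
\begin{proof}
Suppose not, and take a combination with support $F$, size $1\leq e\leq L$, and sum $c$ with $|c|<\gamma e$. Let $\phi_x$ and $w_x\neq0$ be the functionals it uses at $x\in F$. The coefficient in $c$ of the variable on a line $\ell$ is $c_\ell=\sum_{x\in F\cap\ell}\phi_x$. This is non-zero when $\ell$ is free, so $F$ is $\gamma$-closed.

Call a line $\ell$ \emph{heavy} if $|F\cap\ell|>t$. Call it \emph{clean} if it is not heavy, $c_\ell=0$, and no cell of $F\cap\ell$ shares its color with another cell of $F$.

We claim that each $x\in F$ is on at most one clean line. The two values of $f(x)$ are treated symmetrically, so assume $f(x)=0$. Let $\ell$ be a clean line through $x$ and let $S_\ell$ be the set of colors of the other cells of $F\cap\ell$. Then $|S_\ell|<t$ and $\alpha_x\notin S_\ell$, so there is an $a\in U$ which vanishes on $S_\ell$ and has $a(\alpha_x)=1$. Let $g\in U$ be any polynomial vanishing on $S_\ell$, and put $z=a(X)g(Y)$. For every $y\neq x$ in $F\cap\ell$, both $z(\alpha_y,\cdot)$ and $z(\cdot,\alpha_y)$ are zero. Therefore
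\[0=c_\ell(z)=\phi_x(z)=w_x(g).\]
If $\ell'$ is a second clean line through $x$ then $S_\ell$ and $S_{\ell'}$ are disjoint and have fewer than $2t$ elements in total. By interpolation, every element of $U$ is the sum of one vanishing on $S_\ell$ and one vanishing on $S_{\ell'}$. Hence $w_x=0$, a contradiction which proves the claim.

Next we bound the heavy lines. Let $\xi=(\xi_1,\ldots,\xi_k)$ be a uniformly random cell of $F$ and let $\ell_i$ be the line through $\xi$ in direction $i$. Writing $H$ for entropy,
\[\sum_i\E\log|F\cap\ell_i|=\sum_iH(\xi_i\mid\xi_{[k]\setminus\{i\}})\leq\sum_iH(\xi_i\mid\xi_{[i-1]})=\log e\leq\frac k2\log t.\]
So on average at most $k/2$ of the lines through $\xi$ are heavy.

Now count the $ke$ pairs $(x,\ell)$ with $x\in F\cap\ell$.
\begin{itemize}
\item At most $ke/2$ have $\ell$ heavy.
\item At most $t\gamma e\leq e/8\leq ke/24$ have $\ell$ not heavy and $c_\ell\neq0$.
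\item Fewer than $kt\cdot e/(8t)=ke/8$ have $\ell$ not heavy and containing a cell of $F$ whose color is shared, by Lemma \ref{thm:coloring}.
\item At most $e\leq ke/3$ have $\ell$ clean.
\end{itemize}
Every pair is of one of these kinds, but $\frac12+\frac1{24}+\frac18+\frac13=1$ and the third bound is strict. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:protocol}]
The equations \eqref{eq:system} at $x$ imply $R(z_x)=f(x)$. So Lemmas \ref{thm:expansion} and \ref{thm:linear} give a pseudo-expectation of degree $d$ with $\pE(gQ_x)=0$ for all $x$ and all $g$ of degree at most $d-k$. Applying it to a degree $d$ identity \eqref{eq:refutation} would give $-1\geq0$.
\end{proof}

\subsection{Size and Optimality}

Write the $g_i$ and $g_x$ in \eqref{eq:refutation} as polynomials in the $\{0,1\}$-valued bits of the messages and their complements. The \emph{size} of the refutation is the total number of monomials in these polynomials. We pass from degree to size by the usual device of replacing each bit by a sum of two (see \cite{BenSasson}).

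\begin{cor}\label{thm:size}
In Theorem \ref{thm:protocol}, suppose $d\geq2k$. There is a referee for messages of $2m$ bits such that, for every $f$, every refutation of the corresponding equations has size at least $(4/3)^{d/2}$.
\end{cor}
\begin{proof}
Let the messages be pairs $(h',h'')$ and let the referee be $(z',z'')\mapsto R(z'+z'')$. Independently for each line and each of the $m$ positions, choose at random one of the two bits in that position and fix it to a random value. The remaining bits determine $h=h'+h''$, and in terms of $h$ the equations become \eqref{eq:protocol}.

A monomial involving more than $d/2$ messages avoids being set to zero with probability at most $(3/4)^{d/2}$. If the size were less than $(4/3)^{d/2}$, some restriction would remove all such monomials. Since $d/2\leq d-k$, this would leave a refutation of degree $d$.
\end{proof}

For instance, suppose $k\geq\log\log M$, fix an integer $a\geq1$, and take $d=2^{ak}$. Then for every $f$, excluding messages of $O_a(k^2)$ bits requires size $2^{\Omega((\log M)^a)}$.

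To see that degree $m^{\Omega(k)}$ is the most one can ask for, fix any referee for $m$-bit messages, and suppose $V$ contains a grid of side $N=km+1$. On this grid the protocols compute at most $2^{kmN^{k-1}}$ of the $2^{N^k}$ functions. So for most $f$ the sum $Q$ of the $Q_x$ over the grid never vanishes. Taking $g_x=-1/Q$ on the grid gives a refutation involving only $kN^{k-1}$ messages, and so of degree $(km)^{O(k)}$.

\section{Sparse Random Hypergraphs}\label{sec:sparse}

We use the following consequence of the matrix Bernstein inequality \cite[Theorem 6.1.1]{Tropp}. If $N$ is a random symmetric $n\times n$ matrix with zero diagonal whose entries above the diagonal are independent, have mean $0$ and variance at most $\sigma^2$, and are bounded in absolute value by $\tau$, then $\E\|N\|=O(\sigma\sqrt{n\log n}+\tau\log n)$.

\begin{proof}[Proof of Theorem \ref{thm:sparse}(1)]
Let $a=2^{s-2}$, and use the notation of Section \ref{sec:upper} with $f=f_G$. In $T_{s-2}$, write $y=x_{s-1}$ and $z=x_s$, and let $w$ list all the other vertices. Then
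\[T_{s-2}=N_w(y,z)\,\Phi_w(y)\,\Psi_w(z),\qquad N_w(y,z)=\prod_{\omega\in\{0,1\}^{s-2}}f_G(x^\omega),\]
where $\Phi_w(y)$ and $\Psi_w(z)$ are monomials of degree at most $ra$. Let $\pE$ have degree $r2^s$. Applying Lemma \ref{thm:cs} for $j=1,\ldots,s-2$,
\[|\pE P_{f_G}|^a\leq\E_w\big|\pE\,\E_{y,z}T_{s-2}\big|.\]
The term for $w$ is at most $\max|N_w|\leq p^{-a}$. It is also at most $\|N_w\|/n$, because the quadratic forms $\frac12\|N_w\|(|\Phi|^2+|\Psi|^2)\pm\Phi^TN_w\Psi$ on $\mathbb{R}^{2n}$ are sums of squares. Neither bound depends on $\pE$.

Use the first bound for those $w$ with $x_i^0=x_i^1$ for some $i$; they contribute at most $s/(np^a)=o(1)$. For any other $w$ with a repeated vertex, $N_w=0$. When the vertices in $w$ are distinct, $N_w$ is symmetric, and vanishes on the diagonal and on the rows of vertices in $w$. Its other entries above the diagonal are products over disjoint sets of $a$ potential edges. So they are independent, with mean $0$, and with variance and absolute value at most $p^{-a}$. Taking the expectation over $G$,
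\[\frac{\E\|N_w\|}{n}=O\left(\sqrt{\frac{\log n}{np^a}}+\frac{\log n}{np^a}\right)=o(1).\]
The claim follows by Markov's inequality.
\end{proof}

For the lower bounds, choose $k$ disjoint sets of $\lfloor n/k\rfloor$ vertices, let $V'\subseteq V$ be their product, and let $E$ be the set of cells of $V'$ which are edges of $G$. Then $E$ contains each cell of $V'$ independently with probability $p$. We will apply Lemma \ref{thm:linear} to the equations $u^x=1$ for $x$ in some $E'\subseteq E$. Then $\pE u^x\in\{0,1\}$ for every cell. Moreover $\pE u^x=0$ for $x\notin V'$, since such an $x$ has a face which occurs in no equation. Writing $D=\{x\in V'\setminus E\mid\pE u^x=1\}$, we get
\[\pE P_{f_G}\geq n^{-k}\big((1/p-1)|E'|-|D|\big).\]
Since $p\rightarrow0$, it suffices to arrange that $|E'|=(1+o(1))p|V'|$ and $|D|=o(n^k)$. As $\sos_d$ is non-increasing in $d$, we need only consider the largest $d$.

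\begin{proof}[Proof of Theorem \ref{thm:sparse}(2)]
Take $d\leq n^{\epsilon/(2k)}$, and use the parameters \eqref{eq:parameters} for $V'$. Then $Bp\leq2n^{-\epsilon/2}(2k\log n)^k\rightarrow0$. By \eqref{eq:moment}, with probability tending to $1$ the set $E$ has no bad subset and $|D(E)|=o(1/p)=o(n^k)$. As in Lemma \ref{thm:signs}, we may take $E'=E$, and then $D\subseteq D(E)$.
\end{proof}

Now let $\I=\binom{[3]}{2}$. For $F\subseteq V'$, let $v(F)$ be its number of vertices and let $\partial F$ be the set of faces belonging to an odd number of its cells. A \emph{cycle} is a non-empty $F$ with $\partial F=\emptyset$.

\begin{lemma}\label{thm:euler}
If $F$ is a minimal cycle then $v(F)\leq|F|/2+2$. If $F$ contains no cycle then $v(F)\leq|F|/2+3|\partial F|/2$.
\end{lemma}
\begin{proof}
Take a separate triangle for each cell of $F$. For each face, pair up the triangles having that face, leaving one over if their number is odd, and glue each pair along the corresponding sides, matching equal vertices. The result is a compact surface with $|F|$ triangles, $(3|F|+|\partial F|)/2$ edges, of which $|\partial F|$ are on the boundary, and at least $v(F)$ vertices. So $v(F)\leq\chi+|F|/2+|\partial F|/2$, where $\chi$ is its Euler characteristic.

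The cells of a component without boundary form a cycle. So if $F$ is a minimal cycle then the surface is connected and $\chi\leq2$. If $F$ contains no cycle then every component has boundary, and so has characteristic at most $1$; hence $\chi\leq|\partial F|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}(3)]
We may assume $\epsilon\leq1/2$. Let $L=n^{\epsilon/6}$. For $e\leq L$, the number of sets in $V'$ with $e$ cells and at most $v$ vertices is at most $n^ve^{3e}\leq n^{v+\epsilon e/2}$. So the expected number of non-empty $F\subseteq E$ with $|F|\leq L$ and $v(F)\leq(1/2+\epsilon/4)|F|$ is at most $\sum_{e\geq1}n^{-\epsilon e/4}=o(1)$, and we may assume there are none. Similarly, summing over the minimal cycles $Z\subseteq V'$ of size at most $L$ and using Lemma \ref{thm:euler},
\begin{equation}\label{eq:cycles}
\sum_Z|Z|\,p^{|Z|}\leq n^2\sum_{e\geq1}e\,n^{-\epsilon e/2}=o(n^2).
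\end{equation}

Obtain $E'$ from $E$ by deleting every cell of every such $Z$ which is contained in $E$. By \eqref{eq:cycles}, with probability tending to $1$ we delete $o(n^2)=o(p|V'|)$ cells. No $F\subseteq E'$ of size at most $L$ contains a cycle, so Lemma \ref{thm:euler} gives $|\partial F|\geq\epsilon|F|/6$. The equations on $E'$ are therefore $(L,\epsilon/6)$-expanding, and Lemma \ref{thm:linear} applies for $d\leq\epsilon L/12$.

If $x\in D$ then $E'\cup\{x\}$ contains a cycle of size at most $L$, and hence a minimal one, which must contain $x$. By \eqref{eq:cycles}, the expected number of pairs $(x,Z)$ with $x\in Z$ and $Z\setminus\{x\}\subseteq E$ is $o(n^2/p)=o(n^3)$. So $|D|=o(n^3)$ with probability tending to $1$.
\end{proof}

\section{Conclusion}

Our results are limitations on a proof system. They do not decide whether explicit functions can be hard for more than $\log b$ players. They show that a proof of this cannot be a low degree sum-of-squares argument about the players' messages, however the function is chosen and whatever is known about it.

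Theorem \ref{thm:main} is sharp, up to a constant in the exponent, as a function of $M$, and the examples which show this have parts of different sizes. When all parts have size $n$, and $k$ and $d\geq r2^s$ are fixed, Theorems \ref{thm:main}(1) and \ref{thm:upper} only place the best certifiable discrepancy between $n^{-2k/2^s-o(1)}$ and $2n^{-1/2^s}$. We have not closed this gap, nor the corresponding gap of $k/2$ between the exponents in Theorem \ref{thm:sparse}(1) and (2). A factor of order $k$ also separates the known exponents in the Erd\H{o}s box problem \cite{CPZ}. The sets $E$ in Section \ref{sec:discrepancy} contain no octahedra, so removing the factor by our method would require progress on that problem. It may be possible to avoid this by using pseudo-expectations in which the equations are merely biased rather than satisfied.

Finally, the counting argument which limits Theorem \ref{thm:protocol} depends on the referee being fixed. It would be interesting to know whether excluding all referees at once requires degree exponential in a power of $m$, as bounding the discrepancy does.

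\begin{thebibliography}{99}

\bibitem{ACHPS} E. Aigner-Horev, D. Conlon, H. H\`an, Y. Person, and M. Schacht, Quasirandomness in hypergraphs, \emph{Electron. J. Combin.} 25 (2018); arXiv:1711.04750.

\bibitem{AOW} S. R. Allen, R. O'Donnell, and D. Witmer, How to refute a random CSP, \emph{Proc. FOCS}, 2015.

\bibitem{AR} P. Austrin and K. Risse, Sum-of-squares lower bounds for the minimum circuit size problem, \emph{Proc. CCC}, 2023; arXiv:2311.12994.

\bibitem{BNS} L. Babai, N. Nisan, and M. Szegedy, Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs, \emph{J. Comput. System Sci.} 45 (1992).

\bibitem{BHK} E. Babson, C. Hoffman, and M. Kahle, The fundamental group of random 2-complexes, \emph{J. Amer. Math. Soc.} 24 (2011).

\bibitem{BS} B. Barak and D. Steurer, Sum-of-squares proofs and the quest toward optimal algorithms, \emph{Proc. ICM}, 2014.

\bibitem{BT} R. Beigel and J. Tarui, On ACC, \emph{Comput. Complexity} 4 (1994).

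\bibitem{BenSasson} E. Ben-Sasson, Size-space tradeoffs for resolution, \emph{SIAM J. Comput.} 38 (2009).

\bibitem{Chung} F. R. K. Chung, Quasi-random classes of hypergraphs, \emph{Random Structures Algorithms} 1 (1990).

\bibitem{CGW} F. R. K. Chung, R. L. Graham, and R. M. Wilson, Quasi-random graphs, \emph{Combinatorica} 9 (1989).

\bibitem{CT} F. R. K. Chung and P. Tetali, Communication complexity and quasi randomness, \emph{SIAM J. Discrete Math.} 6 (1993).

\bibitem{CPZ} D. Conlon, C. Pohoata, and D. Zakharov, Random multilinear maps and the Erd\H{o}s box problem, \emph{Discrete Anal.} (2021).

\bibitem{DGK} D. Dotterrer, L. Guth, and M. Kahle, 2-complexes with large 2-girth, \emph{Discrete Comput. Geom.} 59 (2018).

\bibitem{DLS} P. Dvo\v{r}\'ak, B. Loff, and S. Sherif, A quantum pigeonhole principle and two semidefinite relaxations of communication complexity, arXiv:2409.04592.

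\bibitem{FG} J. Ford and A. G\'al, Hadamard tensors and lower bounds on multiparty communication complexity, \emph{Comput. Complexity} 22 (2013).

\bibitem{Grigoriev} D. Grigoriev, Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity, \emph{Theoret. Comput. Sci.} 259 (2001).

\bibitem{HG} J. H\aa stad and M. Goldmann, On the power of small-depth threshold circuits, \emph{Comput. Complexity} 1 (1991).

\bibitem{LS} T. Lee and A. Shraibman, Disjointness is hard in the multiparty number-on-the-forehead model, \emph{Comput. Complexity} 18 (2009); arXiv:0712.4279.

\bibitem{Raz} R. Raz, The BNS-Chung criterion for multi-party communication complexity, \emph{Comput. Complexity} 9 (2000).

\bibitem{Schoenebeck} G. Schoenebeck, Linear level Lasserre lower bounds for certain $k$-CSPs, \emph{Proc. FOCS}, 2008.

\bibitem{SEB} V. T. S\'os, P. Erd\H{o}s, and W. G. Brown, On the existence of triangulated spheres in 3-graphs, and related problems, \emph{Period. Math. Hungar.} 3 (1973).

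\bibitem{Towsner} H. Towsner, $\sigma$-algebras for quasirandom hypergraphs, \emph{Random Structures Algorithms} 50 (2017).

\bibitem{Tropp} J. A. Tropp, An introduction to matrix concentration inequalities, \emph{Found. Trends Mach. Learn.} 8 (2015).

\bibitem{Tulsiani} M. Tulsiani, CSP gaps and reductions in the Lasserre hierarchy, \emph{Proc. STOC}, 2009.

\end{thebibliography}
\end{document}
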